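# Arbitrarily many tandem duplications: zero-error capacity and an alphabet threshold for point mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study codes over $q$ letters that correct any number of tandem duplications of length at most $k$. For $q\ge3$ the zero-error capacity was known only for $k\le3$. We determine it up to absolute constant factors for all $q$ and $k$, up to $o(1)$ when $q-\log_2k\to\infty$, and exactly for $q=3$, $k\ge6$. We then allow point mutations at arbitrary times. With five or more letters, $o(n)$ edits cost no rate, for every $k$. With three letters and $k\ge6$, one substitution forces every code to have bounded size. With four letters and $k\ge100$, two substitutions do the same. Finally, under duplications of unrestricted length, two words are confusable exactly when they are equal in the free band.

## 1. Introduction

Fix an alphabet $\Sigma$ of size $q\ge3$ and an integer $k\ge2$. A *duplication* replaces $uvw$ by $uvvw$, where $1\le|v|\le k$. We write $x\Rightarrow y$, and call $y$ a *descendant* of $x$, if zero or more duplications turn $x$ into $y$. Two words are *confusable* if they have a common descendant. A *code* is a set of pairwise non-confusable words.

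An *edit* inserts, deletes or substitutes one letter. Consider the channel that applies any number of duplications and at most $t$ edits, in any order. Let $A_{q,k}(n,t)$ be the largest number of words in $\Sigma^n$ of which no two can produce the same output. The zero-error capacity without edits is
$$C(q,k)=\limsup_{n\to\infty}\frac1n\log A_{q,k}(n,0).$$
Logarithms are to base 2.

### Previous results

Jain, Farnoud, Schwartz and Bruck [2] introduced these codes for data storage in living organisms. They gave optimal codes for $k=2$ and a construction for $k=3$. Kovačević [3] proved that this construction has optimal rate and left $k\ge4$ open.

For $k\ge4$, undoing duplications no longer leads to a unique root. Codes were constructed by Zeraatpisheh, Esmaeili and Gulliver [4] for $4\le k\le9$, and by Chee, Chrisnata, Kiah and Nguyen [5] for general $k$. Yu and Schwartz [6] treat disjoint or equal-length duplications. Confusability was characterized for $k\le3$ in [2, 7]. I know of no earlier upper bound on $C(q,k)$, $k\ge4$, better than $C(q,3)$.

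Tang, Yehezkeally, Schwartz and Farnoud [1] combined duplications of one fixed length with one substitution. Their correcting codes lose rate, and they conjectured that these codes are suboptimal. They also asked about more substitutions, about deletions, and about duplications of bounded length, which is the model studied here. For $k=3$, Tang and Farnoud [8] corrected one edit. Tang, Wang, Lou, Gabrys and Farnoud [9] corrected any fixed number of edits without rate loss, for $k=3$ and $q\ge4$.

### New results

**Theorem A.** Put $\Delta=q-\log k$. With absolute implied constants,
$$C(q,k)=\begin{cases}\Theta(2^q/k),&\Delta\le2,\\ \Theta(\log\Delta),&\Delta\ge2.\end{cases}$$
Moreover, for $\Delta\ge2$,
$$C(q,k)=\log(q-\log k)+O\Big(\sqrt{\log\Delta/\Delta}\Big).$$

So duplications of length at most $k$ cost about $\log k$ letters of the alphabet. Over any fixed alphabet the capacity has order $1/k$.

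**Theorem B.** For every $k\ge6$, $C(3,k)=\log\lambda_k$, where $\lambda_k>1$ solves $\lambda^k=\lambda+1$.

**Theorem C.**

(a) Let $q\ge5$ and $k$ be arbitrary, or let $q=4$ and $k\le7$. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$,
$$A_{q,k}(n,\lfloor\delta n\rfloor)\ge2^{(C(q,k)-\varepsilon)n}.$$

(b) If $k\ge6$, then $A_{3,k}(n,1)\le51$ for all $n$.

(c) If $k\ge100$, then $A_{4,k}(n,2)\le348$ for all $n$.

Parts (b) and (c) hold even if all edits are substitutions.

Thus five is the smallest alphabet size that admits positive rate for every $k$ and every fixed number of point mutations. The DNA alphabet is one letter short. The constants 51, 348 and 100 are not optimized.

**Theorem D.** Under duplications of unrestricted length, two words are confusable if and only if they are equal in the free band, the semigroup defined by the relations $vv=v$. If both words have length at most $m$, duplications of length at most $3m$ suffice. For large $n$, the largest code therefore has exactly the size of the free band: $159$ for $q=3$ and $332380$ for $q=4$.

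## 2. Tools

A duplication preserves the set of letters, the order of their first occurrences, and the first and last letters. It never shortens the first or last run. Erasing all occurrences of a letter maps derivations to derivations.

Replacing codewords by descendants preserves their correction properties. In particular, shorter codewords can be extended to length $n$ by repeating the last letter.

A word is *full* if it contains every letter of $\Sigma$. It is *run-free* if adjacent letters differ, and *reduced* if it is run-free and has no factor $abab$. We also use the mirror image of each lemma.

For a letter $d$, write $x=g_0dg_1d\cdots dg_r$, where the $g_i$ are $d$-free and possibly empty. The $g_i$ are the *$d$-gaps* of $x$.

**Lemma 1 (gaps).** A duplication either acts inside one $d$-gap, or keeps all existing gaps and inserts new gaps of length less than $k$ between two of them. In particular, the first and last gaps evolve by duplications.

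*Proof.* Suppose the duplicated factor is $v_0dv_1\cdots dv_s$, with $s\ge1$ and each $v_i$ $d$-free. The inserted gaps are $v_sv_0,v_1,\dots,v_{s-1}$. ∎

**Lemma 2 (barriers).** Let $x=x_0\beta_1x_1\cdots\beta_mx_m$, where each $\beta_i$ consists of $k-1$ equal letters. Let $\beta_0,\beta_{m+1}$ be empty. Every descendant has the form $x'_0\beta_1x'_1\cdots\beta_mx'_m$, with $\beta_ix_i\beta_{i+1}\Rightarrow\beta_ix'_i\beta_{i+1}$. Every duplication takes place inside one such piece.

*Proof.* A factor of length at most $k$ lies in a single piece. Duplicating it does not shorten the first or last run of that piece. ∎

The next argument underlies the work of Green and Rees [10] and the expressiveness results of [11]. In a word $Pw$, the *age* of a position of $w$ is the number of letters strictly between it and the previous occurrence of the same letter.

**Lemma 3 (writing).** Suppose $P$ contains every letter of $w$, and all ages are less than $k$. Then $P\Rightarrow PwJ$ for a word $J$ whose length is the sum of the ages. If $Pw$ is run-free, so is $PwJ$.

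*Proof.* To write a letter $c$, factor $P=P_0cs$ with $s$ $c$-free, and duplicate $cs$. This gives $Pc\cdot s$. Continue with $Pc$ in place of $P$. Every new pair of adjacent letters occurs in $Pw$. ∎

A *step* of $x$ is a position $i$ with $x_i\ne x_{i+1}$. Its *edge* is the set $\{x_i,x_{i+1}\}$. A *block* is a maximal sequence of successive steps with the same edge. Let $\tau(x)$ list the edges of the blocks. The *skeleton* of $x$ consists of its first letter, $\tau(x)$, and its last letter. It is a convenient form of the root for $k=2$ from [2].

Successive blocks meet at a *bridge*, a factor $ab^jc$ with $a,b,c$ distinct. The bridge is *short* if $j\le k-2$. A word with no short bridge is *frozen*.

**Lemma 4.**

1. Duplicating a factor with at most two distinct letters preserves the skeleton.
2. Words with the same skeleton are confusable.
3. All descendants of a frozen word have its skeleton.

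*Proof.* (1) Any new steps extend an existing block.

(2) Cut both words at a middle letter of each bridge, letting adjacent pieces share that letter. Corresponding pieces have the same set of at most two letters, the same first letter and the same last letter. Duplications of length 2 equalize their numbers of runs. Duplications of length 1 then equalize the run lengths.

(3) Apply Lemma 2 with one barrier in each bridge. Each piece has at most two distinct letters, so (1) applies. ∎

By undoing duplications of length at most 2, we see that every word has a reduced ancestor with the same skeleton.

## 3. Proofs of Theorems D and A

### Types

For a nonempty word $x$, let $pa$ be the shortest prefix and $bs$ the shortest suffix containing all letters of $x$. Here $a$ and $b$ are letters. Define
$$\operatorname{type}(x)=(\operatorname{type}(p),a,b,\operatorname{type}(s)),$$
giving the empty word its own type. Green and Rees [10] proved that two words are equal in the free band exactly when their types agree.

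The number $c_r$ of types on a given set of exactly $r$ letters satisfies $c_0=1$ and $c_r=r^2c_{r-1}^2$. Hence
$$\log c_r=2^{r+1}\sum_{i\le r}2^{-i}\log i\le2^{r+1}.\tag{1}$$

**Proof of Theorem D.** The words $p$ and $s$ are the first $a$-gap and the last $b$-gap. By Lemma 1 and induction on the number of distinct letters, duplications preserve type.

Conversely, let $x,y$ have the same type and lengths at most $m$, and take $k=3m$. Duplicate each whole word and write
$$xx=pVs,\qquad yy=p'V's',\qquad V=aub,\qquad V'=au'b.$$
Here $p,p'$ have equal types, and so do $s,s'$. By Lemma 3 there are words $J,K$ with
$$pa\Rightarrow pV's'J,\qquad bs'\Rightarrow KpVs'.$$
The words $pV's'$ and $pVs'$ have length at most $3m$, so they can be duplicated. Therefore
$$\begin{aligned}
xx&\Rightarrow pV's'\,Jubs\Rightarrow pV's'\,pV's'\,Jubs\Rightarrow pMs,\\
yy&\Rightarrow p'au'K\,pVs'\Rightarrow p'au'K\,pVs'\,pVs'\Rightarrow p'Ms',
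\end{aligned}$$
where $M=au'K\,pVs'\,pV's'\,Jub$.

By induction on the number of distinct letters, $p,p'$ are confusable, and so are $s,s'$. Hence $x,y$ are confusable. The number of nonempty types is $\sum_{r\ge1}\binom qr c_r$, which gives the stated values. ∎

### Upper bounds in Theorem A

For $k=2$ the bound $C\le\log q$ suffices. Let $k\ge3$ and $m=\lfloor k/3\rfloor\ge k/5$. Let $N$ be the number of types of words in $\Sigma^m$.

Cut codewords into pieces of length $m$ and a remainder. By Theorem D, two words with the same sequence of types and the same remainder are confusable. With (1), this gives
$$C(q,k)\le\frac{\log N}m\le\frac{q+2^{q+1}}m\le15\cdot\frac{2^q}k.\tag{2}$$

Now let $\Delta$ be large. We show that
$$C(q,k)\le\log\Delta+O(\log\Delta/\Delta).\tag{3}$$
If $k\le\Delta^3$, this follows from $C\le\log q\le\log(\Delta+3\log\Delta)$. Otherwise put $j=\lfloor\log(m/\Delta)\rfloor$ and $r=q-j$. Then $\Delta\le r\le\Delta+\log\Delta+4$.

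At most $2^qr^m$ words in $\Sigma^m$ have at most $r$ distinct letters. Suppose $x$ has $r+h$ distinct letters, with $1\le h\le j$. Unfold the definition of its type to depth $h$. Level $i$ of the resulting binary tree consists of at most $2^i$ intervals of $x$, each with $r+h-i$ distinct letters. (Such families of intervals are used algorithmically in [12].)

By induction on the level, any extension of one of these intervals contains a new letter. So distinct intervals on one level are not nested, and a level is determined by its sets of left and right endpoints. The children of an interval are the unique intervals on the next level that share its left and its right endpoint.

The type of $x$ is therefore determined by the following data.

- The set of letters of $x$. This takes $q$ bits.
- The two letters at each internal node. These take at most $\sum_{i=1}^h2^{h-i+1}\log(r+i)=O(2^j\log\Delta)$ bits. They determine the set of $r$ letters of each leaf.
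- The endpoint sets. These take at most $\sum_{i\le j}2^{i+1}\log(em/2^i)=O(2^j\log\Delta)$ bits.
- The letters at positions covered by a leaf. Each has at most $r$ possible values, so these take at most $m\log r$ bits.

Since $2^j\le m/\Delta$ and $q/m=O(1/\Delta)$, the first inequality in (2) gives (3).

### Lower bounds in Theorem A

Let $q=r+j+2$. Split $\Sigma$ into $r$ data letters, separators $s_1,\dots,s_j$, and two letters $\alpha,\beta$. For $1\le L\le r$, let $\mathcal B_0$ consist of all words of $L$ distinct data letters. Put
$$\mathcal B_i=\{us_iw:\ u,w\in\mathcal B_{i-1}\}.$$
The set $\mathcal B_0$ is a code, because the order of first occurrences is invariant. Lemma 1, applied to $s_i$, shows inductively that $\mathcal B_i$ is a code.

Join arbitrary words of $\mathcal B_j$ with the separator $\alpha^k\beta\alpha^k$. By Lemma 2, erasing $\alpha$ from an output leaves descendants of the individual words, separated by runs of $\beta$. All the words can therefore be recovered. Words of $\mathcal B_j$ have length $2^j(L+1)-1$, so
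$$C(q,k)\ge\frac{2^jL\log(r-L+1)}{2^j(L+1)+2k}.\tag{4}$$

For $q\ge4$, take $r=2$ and $L=1$. This gives $C=\Omega(\min\{1,2^q/k\})$. For $q=3$, the bound $C\ge1/k$ is proved at the start of Section 4.

For large $\Delta$, take $j=\lceil\log k\rceil$ and $L=\lceil\sqrt{\Delta\log\Delta}\rceil$. Then $r\ge\Delta-3$, and (4) gives
$$C\ge\frac L{L+3}\log(r-L+1)\ge\log\Delta-O\Big(\sqrt{\log\Delta/\Delta}\Big).$$
Together with (2) and (3), this proves Theorem A. ∎

## 4. Three letters

### Frozen codes

Let $F(n)$ count the skeletons of frozen ternary words of length at most $n$. For a skeleton with $\tau=e_0\cdots e_m$, let $b_i$ be the common letter of $e_{i-1}$ and $e_i$. The shortest frozen word with this skeleton has length
$$m(k-1)+\#\{i:b_i=b_{i+1}\}+O(1).$$
Given $e_{i-1}$ and $e_i$, exactly one of the two choices of $e_{i+1}$ makes $b_{i+1}=b_i$. Up to constant factors we are therefore counting compositions with parts $k-1$ and $k$, and
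$$F(n)=\Theta_k(\lambda_k^n).\tag{5}$$
By Lemma 4(3), $C(3,k)\ge\log\lambda_k\ge1/k$ for all $k\ge2$.

### Short bridges erase what lies between them

For the rest of this section, let $q=3$ and $k\ge6$.

**Lemma 5.** Two run-free words are confusable if they begin with the same three distinct letters and end with the same three distinct letters.

*Proof.* Identify $\Sigma$ with $\mathbb Z_3$. Encode a run-free word by its successive differences, $U=+1$ and $D=-1$. The following rules, and those obtained by exchanging $U$ and $D$, hold in any context.

| Rule | Derivation |
|---|---|
| $U\Rightarrow UDU$ | $01\to0101$ |
| $UU\Rightarrow U^5$ | $012\to012012$ |
| $UU\Rightarrow UUDD\,UUDU$ | $012\to01212\to012101212$ |
| $U^3D^2\Rightarrow U^3D^3\,U^3D^2$ | $012021\to012021012021$ |

Call a difference word *flat* if, under these rules, it has a common descendant with a power of $U$. Concatenations and ancestors of flat words are flat.

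Put $E_2=UUDU$ and $E_3=U\cdot UUDDUUDU\cdot UU$. For $r=2,3$ the rules give
$$UU\Rightarrow E_r\qquad\text{and}\qquad UU\Rightarrow U^rD^rE_r.$$
If $U^rD^r\Rightarrow N$, then $NE_r$ descends from both $N\,UU$ and $UU$. Hence
$$U^rD^r\Rightarrow N\ \text{ with }r\in\{2,3\}\quad\text{implies that}\quad N\,UU\text{ is flat}.\tag{6}$$

We claim that every word $w$ that begins and ends with $UU$ is flat. Cut $w$ between each pair of equal adjacent symbols. The pieces are alternating, and the first and last are $U$. The rules allow us to insert $U^6$ at each cut $U|U$, and $DU^5DDU$ at each cut $D|D$.

The result is a concatenation of single symbols $U$ and words $U^3NU^2$. Here $N$ is an alternating piece, with $DDU$ prepended if the piece begins with $D$, and $D$ appended if it ends with $D$. There are four cases.

| Piece | $N$ is |
|---|---|
| $U(DU)^i$ | a descendant of $U$ |
| $(UD)^i$ | a descendant of $UDD$ |
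| $(DU)^i$ | a descendant of $DD$, followed by $U$ |
| $D(UD)^i$ | a descendant of $DDD$ |

In the first case $U^3NU^2$ descends from $U^6$. In the other cases it is flat by (6). This proves the claim.

Let $w,w'$ encode the two given words. By symmetry both begin with $UU$. Suppose first that both end with $UU$. Choose a common descendant $z$ of $w$ and $U^m$, and a common descendant $z'$ of $w'$ and $U^{m'}$.

First and last letters are preserved, so $m\equiv m'\pmod3$. Choose $i\ge0$ with $3\mid m+i$. Then
$$w\Rightarrow U^{m'+i}w\Rightarrow z'U^iz,\qquad w'\Rightarrow w'U^{i+m}\Rightarrow z'U^iz.$$

If both words end with $DD$, then $w\Rightarrow wUU\cdot DDUD$, and likewise for $w'$. Apply the previous case to $wUU$ and $w'UU$. ∎

**Lemma 6.** Let $x,y$ be full words that both begin with $a'b'$ and both end with $ab$, where $a'\ne b'$ and $a\ne b$. Let $X,Y$ be reduced ancestors with the same skeletons as $x,y$. Let $p$ be the shortest full prefix of $X$, and $s$ the shortest full suffix of $Y$. Then $x\,ab\,s$ and $p\,a'b'\,y$ are confusable.

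*Proof.* Let $c\notin\{a,b\}$ and $c'\notin\{a',b'\}$. Any four consecutive letters of a reduced ternary word include all three letters. So all ages after $p$ in $Xabc$ are at most 5. Lemma 3 gives run-free descendants
$$p\Rightarrow X\,abc\,J,\qquad s\Rightarrow K\,c'a'b'\,Y.$$
Consequently,
$$p\,a'b'\,y\Rightarrow x\,(abc\,J\,a'b')\,y,\qquad x\,ab\,s\Rightarrow x\,(ab\,K\,c'a'b')\,y.$$
The word $p$ ends with $c'$, and $s$ begins with $c$. So both words in parentheses are run-free, begin with $abc$ and end with $c'a'b'$. Apply Lemma 5. ∎

**Lemma 7.** Two words that begin with the same short bridge and end with the same short bridge are confusable.

*Proof.* First let the bridges be $a'b'c'$ and $cab$. By Lemma 1, the words in Lemma 6 are then $p=a'b'c'$ and $s=cab$. We have $x\Rightarrow x\,cab\Rightarrow x\,ab\,cab$, and similarly $y\Rightarrow p\,a'b'\,y$. Lemma 6 applies.

In general, suppose $w$ begins with the short bridge $ab^ic$ and ends with the short bridge $ef^jg$. Both have length at most $k$. Duplicating them gives
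$$w\Rightarrow ab^i\,(c\,w\,e)\,f^jg.$$
The word $cwe$ begins with $cab$ and ends with $fge$, so the first case applies. ∎

**Proof of Theorem B.** By Lemma 4(2), a code contains at most $F(n)$ frozen words. Write any other codeword as $PwS$, where $w$ extends from its first short bridge through its last. Then $P$ and $S$ are frozen or empty.

By Lemmas 4(2) and 7, the codeword is determined by these two bridges and the skeletons of $P$ and $S$. Since $|P|+|S|\le n$, (5) gives $A_{3,k}(n,0)=O_k(n\lambda_k^n)$. This matches the rate of the frozen codes. ∎

**Proof of Theorem C(b).** Non-full words have 15 possible skeletons. Sort the full words into 36 classes by the letters of their first two and last two runs. It suffices to find a common output for any two words $x,y$ in one class.

We may shorten their first and last runs to length one. Indeed, the output found below keeps the first and last letters. The omitted letters can be restored afterwards, and their numbers equalized by duplications.

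Use the notation of Lemma 6. Then $s=cv$ with $v\in\{ab,bab\}$. Duplications of length at most 2 give $x\Rightarrow x\,ab\,b\,v$, and one substitution gives $x\,ab\,s$. Symmetrically, $y$ produces $p\,a'b'\,y$ with one substitution. These two words are confusable by Lemma 6. ∎

## 5. Four letters: proof of Theorem C(c)

Let $q=4$ and $k\ge100$. We again want one codeword to write the other. The new obstacle is that a letter may be absent for a long stretch. The next lemma removes such stretches.

**Lemma 8.** Every nonconstant word $x$ is confusable with a reduced word $X$ whose non-full factors have length at most 27.

*Proof.* We first show that every run-free word of length 14 on three symbols has a factor of one of the forms
$$TT\quad\text{or}\quad TeT,\qquad2\le|T|\le6.\tag{7}$$
In the second form, the symbol $e$ and the first and last symbols of $T$ must be distinct.

Consider the 13 differences. The patterns $UDU$, $U^4$ and $UUDDUU$ correspond to $0101$, $01201$ and $0121012$, all of the form (7). Suppose these patterns and their negatives are absent, and delete the first and last differences. Every remaining run has length at most 3, and every interior run has length exactly 3. So the 11 remaining differences form a factor of $(U^3D^3)^\infty$. They encode a square with $|T|=6$.

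Call a word *padded* if it is run-free and every block has two or three steps. Each nonconstant skeleton has exactly one padded word: a block has two steps if its end letters agree, and three otherwise.

Let $W$ be padded, and suppose 14 consecutive edges of $\tau(W)$ lie within three letters. There are three such edges, so (7) applies. Thus $\tau(W)=ATTB$ or $\tau(W)=ATeTB$. Let $W_0$ be the padded word with the same end letters and $\tau(W_0)=ATB$. We claim that $W_0\Rightarrow W$.

Among the blocks of $W_0$ corresponding to $T$, take the last one or two steps of the first block, all intermediate blocks, and the first one or two steps of the last block. These form a factor $v$ of length at most 17. We can make $v$ begin with either letter of the first edge of $T$, and end with either letter of the last edge.

- For $TeT$, choose the end letters of $v$ to form the edge $e$, and duplicate $v$.
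- For $TT$, choose both to be the common letter of the first and last edges of $T$. Duplicate $v$ without its last letter.

The result is run-free, has the skeleton of $W$, and has at most three steps in each block. Expanding the one-step blocks by $ab\to abab$ gives $W$.

Start from the padded word $W$ with the skeleton of $x$, and repeat this reduction as long as possible. Let $X$ be a reduced ancestor of the final word with the same skeleton. A non-full factor of $X$ meets at most 13 blocks, each of at most two steps, so its length is at most 27. Finally, $X\Rightarrow W$, and $W$ is confusable with $x$ by Lemma 4(2). ∎

Put $h=0123$.

**Lemma 9.** Let $W$ be a concatenation of two reduced words whose non-full factors have length at most 27. Let $p$ be a full proper prefix of $W$. Then $ph\Rightarrow WZ$ for some descendant $Z$ of $h$.

*Proof.* Let $P$ be a full prefix of $W$, followed in $W$ by the letter $c$. Factors of $W$ with at most two distinct letters have length at most 6. Non-full factors have length at most 54. So the last occurrences of three of the letters in $P$ are each followed by at most 6 letters of $P$. The last occurrence of the fourth is followed by at most 54.

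Writing the five letters $ch$ by Lemma 3 gives $P\Rightarrow PchJ$, where
$$|J|\le54+4\cdot6+(0+1+2+3+4)=88.$$
Doing this for each successive prefix gives
$$ph\Rightarrow W\,hJ_m\,hJ_{m-1}\cdots hJ_1\,h,\qquad|J_i|\le88.$$

Each word $hJ_ih$ is confusable with $h$. Indeed, Lemma 3 gives a descendant $H$ of $h$ with prefix $hJ_i$. Since $|hJ_i|\le k$, we have both $h\Rightarrow H\Rightarrow hJ_iH$ and $hJ_ih\Rightarrow hJ_iH$.

Duplicate the inner copies of $h$ to obtain $W(hJ_mh)\cdots(hJ_1h)$. The part after $W$ has a common descendant $Z$ with $h^m$, and $h\Rightarrow h^m$. ∎

**Proof of Theorem C(c).** By part (b), at most $4\cdot51$ codewords are non-full. Sort the full words into 144 classes by the letters of their first two and last two runs. It suffices to find a common output for any two words $x,y$ in one class. As before, assume that both begin with $a'b'$ and end with $ab$.

Let $X,Y$ be given by Lemma 8. They are full, and by Lemma 1 they too begin with $a'b'$ and end with $ab$. Let $p$ be the shortest full prefix of $X$, and $s$ the shortest full suffix of $Y$. Write $s=ds_0$. The word $s_0$ has exactly three distinct letters $a,b,c$, and ends in $cv$ with $v\in\{ab,bab\}$.

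Starting from $x$, do the following.

1. Produce $x\,ab\,cv$ with one substitution, as in part (b).
2. Write leftwards from $cv$ until the word ends with $s_0$.
3. Duplicate the first letter of $s_0$, and substitute $d$ for the first copy. The word now ends with $s$.
4. Write $h$ leftwards from $s$.

Lemma 3 applies in steps 2 and 4 because $|s|\le28$. Thus two substitutions turn $x$ into $x\,u\,h\,s$, for some word $u$ beginning with $ab$. Symmetrically, two substitutions turn $y$ into $p\,h\,u'\,y$.

Let $R$ be given by Lemma 8 for $u$. Then $xu$ and $XR$ have a common descendant $F$. Lemma 9 with $W=XR$ gives $ph\Rightarrow FZ$, where $h\Rightarrow Z$. Symmetrically, $hs\Rightarrow Z'F'$, where $h\Rightarrow Z'$ and $u'y\Rightarrow F'$. Therefore
$$xu\,hs\Rightarrow xu\cdot h\cdot hs\Rightarrow FZZ'F',\qquad ph\,u'y\Rightarrow ph\cdot h\cdot u'y\Rightarrow FZZ'F'.$$
So there are at most $204+144=348$ codewords. ∎

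## 6. Edits without rate loss: proof of Theorem C(a)

We join the words of an arbitrary near-optimal code by markers that duplications cannot forge. Markers and an outer code are also used for $k=3$ in [8]. The use of long gaps as an obstruction is related to the non-expressiveness proof in [11].

**Lemma 10 (markers).** Let $q\ge5$, or let $q=4$ and $k\le7$. For each $\ell\ge1$ there is a word $G_\ell$ with the following properties.

- It uses at most $q-1$ letters, and all its runs have length $k$.
- $|\tau(G_\ell)|=\ell$ and $|G_\ell|\le k(2\ell+1)$.
- If $g\Rightarrow z$ and $\tau(z)=\tau(G_\ell)$, then $\tau(g)=\tau(G_\ell)$.

*Proof.* We specify $\tau(G_\ell)$, take a reduced word with this edge sequence, and repeat each letter $k$ times.

It suffices to show that no word $z$ with $\tau(z)=\tau(G_\ell)$ has a factor $vv$ in which $|v|\le k$ and $v$ has at least three distinct letters. The last property then follows from Lemma 4(1), by undoing one duplication at a time.

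Suppose there is such a factor. Then $T=\tau(v)$ has length at least 2. The two copies of $v$ give two occurrences of $T$ in $\tau(z)$, at a distance $r$ with $1\le r\le|T|+1$.

*Case $q\ge5$.* By Thue [13], there is an infinite square-free word $t_1t_2\cdots$ on $\{0,1,2\}$. Put
$$w=t_1t_2\,3\,t_3t_4\,3\cdots.$$
Erasing the letter 3 shows that $w$ is square-free. Any three consecutive letters of $w$ are distinct. Let $\tau(G_\ell)$ consist of the first $\ell$ edges of $w$.

Two consecutive edges determine the corresponding three letters of $w$ in order. So a factor of $w$ of length $|T|+1$ occurs twice at distance $r\le|T|+1$. This gives a square, a contradiction.

*Case $q=4$, $k\le7$.* Let $e,f,g$ be the three edges on three letters, and let $\tau(G_\ell)$ be a prefix of $(efgegf)^\infty$. The six factors of length two in a period are distinct, so $r\ge6$.

In each copy of $v$, mark the first step of the second block. The two marks are $|v|$ positions apart and delimit $r$ complete blocks of $z$. Among any six consecutive blocks, two have the same edge on both sides. Each of these begins and ends with the same letter, so it has at least two steps. Hence $|v|\ge8$, a contradiction. ∎

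**Lemma 11.** Suppose $B$ ends with $ca^j$, where $j\ge k$, and let $a,b,c$ be distinct. Cut any descendant of $Bb^k$ after the run of $a$ that follows its last $c$. The resulting prefix is a descendant of $B$.

*Proof.* By Lemma 2, the descendant is $B'z$ with $B\Rightarrow B'$ and $z\in\{a,b\}^*$. By Lemma 1, $B'$ ends with $c$ followed by a run of $a$. So the prefix is $B'a^i$ for some $i\ge0$. ∎

### The inner code

Write $C=C(q,k)$, which is positive by Theorem A. Fix a small $\eta>0$. Take a large $N$ for which there is a code of length $N$ and size at least $2^{(C-\eta)N}$.

Discard the constant words. Keep a largest subcode whose words agree in the letters of their first two and last two runs. Lengthen the first and last runs by $k$. Let $d$ be the common first letter.

We can make $d$ the last letter as well. Suppose the last two runs have letters $c,a$, with $a\ne d$. If $c\ne d$, append $d^k$. If $c=d$, append $b^kd^k$ for some $b\notin\{a,c\}$. By Lemma 11 the result is still a code. Its length is $N'\le N+4k$. Now let $c'$ and $c$ denote the letters of the second and the penultimate runs.

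The $d$-gaps of one word give at most $\sqrt{2N'}$ distinct positive values of $|\tau|$, since these values sum to at most $N'$. By averaging, there is an $\ell$ with $k\le\ell\le k+3\sqrt{N'}$ such that at least half the words have no gap with $|\tau|=\ell$. Let $\mathcal B$ be the set of these words, and $Q=|\mathcal B|$. Then
$$\log Q\ge(C-\eta)N-O_q(1).$$

Let $G=G_\ell$. Rename its letters so that it avoids $d$, its first letter $e$ differs from $c$, and its last letter $f$ differs from $c'$. This is possible because $q-1\ge3$.

Any descendant of $GBG$, with $B\in\mathcal B$, determines $B$. Indeed, by Lemma 2, the stretch from its first $d$ to its last $d$ is a descendant of $f^kBe^k$ with the two outer runs removed. Lemma 11 and its mirror image extract a descendant of $B$ from this stretch.

### Decoding after edits

Encode $(B_1,\dots,B_m)\in\mathcal B^m$ as
$$G\,B_1\,G\,B_2\cdots B_m\,G.$$
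The $m+1$ copies of $G$ are $d$-gaps, which we call *markers*. Follow the gaps through the channel using Lemma 1. A *segment* extends from one marker through the next.

An edit replaces at most two gaps by at most two gaps. Call the resulting gaps *tainted*. They remain tainted as they evolve, but gaps newly inserted by a duplication are untainted. Call a segment *spoiled* once an edit replaces one of its gaps. After $t$ edits, at most $2t$ gaps are tainted and at most $4t$ segments are spoiled.

An unspoiled segment is a descendant of the corresponding $GB_iG$. To see this, note that its markers have length at least $k$. So a duplicated factor containing a $d$ of the segment lies inside the segment. Any other duplication acts inside one gap or inserts gaps outside the segment.

The decoder flags each output gap $g$ with $\tau(g)=\tau(G)$. All unedited markers are flagged, by Lemma 4(3). Every other untainted gap descends from a gap of some $B_i$, or from a word of length less than $k$. Such an ancestor has $|\tau|\ne\ell$, so by Lemma 10 the gap is not flagged.

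Hence at most $m+1+2t$ gaps are flagged, and every unspoiled segment extends from one flagged gap through the next. Decode each such stretch to an element of $\mathcal B$, choosing arbitrarily if decoding fails. This gives a sequence of length at most $m+2t$. It has a common subsequence of length at least $m-4t$ with $(B_1,\dots,B_m)$.

### The outer code

Two messages with a common output therefore have a common subsequence of length at least
$$2(m-4t)-(m+2t)=m-10t.$$
For a given message, at most $\binom m{10t}^2Q^{10t}\le4^mQ^{10t}$ messages share such a subsequence with it. A greedy choice gives at least $Q^{m-10t}4^{-m}$ messages, no two of which have a common output.

The encoded length is $m(N'+|G|)+|G|$, and $N'+|G|=N+O_k(\sqrt N)$. Given $n$, take the largest $m$ for which this length is at most $n$, and extend the codewords to length $n$. With $t=\lfloor\delta n\rfloor$,
$$\liminf_{n\to\infty}\frac{\log A_{q,k}(n,t)}n\ge\frac{\log Q-2}{N+O_k(\sqrt N)}-10\,\delta\log Q.$$
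Choose $\eta$ small, then $N$ large, then $\delta$ small. The right side then exceeds $C-\varepsilon$. ∎

## 7. What remains open

The exact capacity is not determined here for $q=3$, $k\in\{4,5\}$, or for $q\ge4$, $k\ge4$. Theorem C does not cover $q=3$, $k\le5$, or $q=4$, $8\le k<100$. The codes in Theorem C(a) are obtained by an existence argument. For DNA storage, the main remaining question is the least $k$ at which a bounded number of substitutions forces rate zero. Theorem C places it between 8 and 100.
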